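# Springs in place of gravity: a short proof of the Albouy–Dullin theorem on three bodies in $\mathbb R^4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albouy and Dullin proved that the energy of three bodies in $\mathbb R^4$, at any fixed angular momentum of rank 4, attains its minimum at a relative equilibrium which is Lyapunov stable after reduction. We give a short, self-contained proof. Writing the Newtonian potential as a minimum of harmonic potentials reduces the problem to minimizing a continuous coercive function of three spring constants. Convexity then shows that the minima are isolated, without the classification of balanced configurations. The same reduction gives an energy minimum for $n$ bodies in $\mathbb R^{2n-2}$ and proves a uniqueness conjecture of Albouy and Dullin.

## 1. The theorem

Fix masses $m_1,m_2,m_3>0$. The phase space $P$ consists of the states $z=(q_i,v_i)_{i=1}^3$ with $q_i,v_i\in\mathbb R^4$, distinct positions $q_i$, and $\sum m_iq_i=\sum m_iv_i=0$. Write $r_{ij}=|q_i-q_j|$ and $x\wedge y=xy^T-yx^T$. The energy and angular momentum are
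$$H=\frac12\sum_i m_i|v_i|^2-\sum_{i<j}\frac{m_im_j}{r_{ij}},\qquad \mathcal L=\sum_i m_i\,q_i\wedge v_i .$$
A state $z$ is a *relative equilibrium* if its motion is $e^{t\Omega}z$ for some antisymmetric matrix $\Omega$.

Let $L$ be an antisymmetric matrix of rank 4, with eigenvalues $\pm i\mu_1,\pm i\mu_2$, where $\mu_1\ge\mu_2>0$. Put
$$P_L=\{z\in P:\mathcal L(z)=L\},\qquad \Gamma=\{R\in O(4):RLR^T=L\}.$$
The Pfaffian of $L$ is nonzero, so $\Gamma\subset SO(4)$. The reduced phase space is $P_L/\Gamma$. All motions in $P_L$ are four-dimensional, since a motion in a hyperplane has angular momentum of rank at most 2. Finally, put
$$\kappa=\max_{i<j}\frac{(m_im_j)^3}{2(m_i+m_j)},\qquad h_\infty=-\frac{\kappa}{\mu_2^2}.$$

**Theorem A (Albouy–Dullin).** *For all positive masses and every $L$ of rank 4:*

1. *$H$ attains its minimum $h$ on $P_L$, and $h<h_\infty$.*
2. *For $h\le E<h_\infty$, the subsets $\{H=E\}$ and $\{H\le E\}$ of $P_L$ are nonempty and compact. Every motion starting near a minimizer, even with a different angular momentum, exists for all time, is bounded, and stays away from collisions.*
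3. *The minimizers are relative equilibria, and they form finitely many $\Gamma$-orbits.*
4. *Each of these orbits $O$ is Lyapunov stable: for every $\varepsilon>0$, all motions starting close enough to $O$ in $P$ stay within $\varepsilon$ of $O$ for all time. In particular, $O$ is a Lyapunov stable equilibrium of the reduced system.*

### Previous proofs

This is the main result of [AD20] (see its abstract and Theorem 9), with the threshold $h_\infty$ from [AD24]. Dullin and Scheurle [DS20] obtained stable relative equilibria for small $\mu_2/\mu_1$ by explicit reduction and Hessian computations.

The paper [AD20] shows that $H$ is bounded below on $P_L$. As Montgomery pointed out, it does not show that the infimum is attained, and [AD24] fills this gap. Together they give the only complete proof I know. It has two parts.

* **Existence.** One analyses an unbounded minimizing sequence, using a lemma from [A93] to extract a binary and an escaping body. One bounds the limiting energy from below, and then constructs states of smaller energy [AD24, §2].
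* **Isolation of the minima**, which is needed for stability. One shows that the balanced configurations, the shapes of relative equilibria, form three smooth curves, and finds their endpoints [AD20, Lemmas 2–3, Theorem 4, Corollary 5]. An asymptotic analysis gives $\mu_2/\mu_1\to0$ at each collinear or collision endpoint [AD20, Lemma 8]. Analytic continuation along the curves then excludes a continuum of minima.

### What is new

We prove the exact formula
$$\min_{P_L}H=\min_{u\in[0,\infty)^3}\Big(\mu_1\omega_1(u)+\mu_2\omega_2(u)-\frac32\sum_{i<j}m_im_ju_{ij}^{2/3}\Big),$$
where $\omega_1\le\omega_2$ are the frequencies of the three masses joined by springs of stiffness $m_im_ju_{ij}^2$. Collision and escape are both excluded by comparing the exponents $1$ and $2/3$. The case of equality gives the minimizers and their motions explicitly.

For isolation, convexity leaves a single angle as the unknown, and it suffices to exclude one value of that angle. The classification of balanced configurations and the endpoint asymptotics are not needed, and we do not reprove them. Beyond linear algebra and elementary calculus, Sections 2–5 use only the implicit function theorem and the identity theorem for analytic functions.

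Section 6 is not part of the proof of Theorem A. It contains two consequences of the method which, as far as I know, are new: the existence of the minimum for $n$ bodies, and a proof of Conjecture 1 of [AD20].

### Borrowed ideas

Comparison with tangent harmonic potentials is the "envelope method", used to bound quantum energy levels [H83, SR13]. In our problem the bound is exact. The spring matrix of a configuration is the Wintner–Conley matrix of [AC98], where the complex structure associated with $L$ also appears. The second inequality in (3) below is a case of Weyl's inequality and is also used in [AD24, Lemma 4]. Our standard states have the form of the relative equilibria in [AD20]. The last step is the classical Lagrange–Dirichlet argument.

## 2. The problem with springs

Choose an orthonormal basis $e_1,f_1,e_2,f_2$ of $\mathbb R^4$ with
$$L=\mu_1\,e_1\wedge f_1+\mu_2\,e_2\wedge f_2 .$$
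Define an orthogonal antisymmetric matrix $J$ by $Je_k=f_k$ and $Jf_k=-e_k$.

**Frames.** Give the plane $D=\{\xi\in\mathbb R^3:\sum m_i\xi_i=0\}$ the inner product $\sum m_i\xi_i\eta_i$ and an orientation. Write $\xi_{ij}=\xi_i-\xi_j$. A *frame* is a positively oriented orthonormal basis $(a,b)$ of $D$. Frames are parametrized by an angle $\theta\in S^1$, with $da/d\theta=b$ and $db/d\theta=-a$.

Each frame gives Jacobi-type coordinates $x_k,y_k\in\mathbb R^4$, defined by
$$q_i=a_ix_1+b_ix_2,\qquad v_i=a_iy_1+b_iy_2 .$$
By orthonormality,
$$\sum m_i|v_i|^2=|y_1|^2+|y_2|^2,\qquad \mathcal L=x_1\wedge y_1+x_2\wedge y_2 .$$
For $s\in(0,\infty)^2$, define the *standard state* $z(\theta,s)\in P_L$ in the frame $\theta$ by
$$x_k=e_k/s_k,\qquad y_k=\mu_ks_kf_k .\tag{1}$$

**Springs.** For $u=(u_{12},u_{13},u_{23})\in[0,\infty)^3$ and $\xi\in D$, put
$$N_u(\xi)=\Big(\sum_{i<j}m_im_ju_{ij}^2\,\xi_{ij}^2\Big)^{1/2}.$$
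Let $\omega_1(u)\le\omega_2(u)$ be the minimum and maximum of $N_u$ on the unit circle of $D$. They are homogeneous of degree 1 in $u$. They are also Lipschitz in $u$, because $|N_u-N_{u'}|\le N_{u-u'}$ by the triangle inequality. We have $\omega_2>0$ if $u\ne0$, and $\omega_1>0$ if $u\in(0,\infty)^3$.

For each $u$, choose an *adapted* frame, one in which $N_u(\alpha a+\beta b)^2=\omega_1^2\alpha^2+\omega_2^2\beta^2$. In this frame the energy of the spring system is
$$H_u:=\frac12\sum_i m_i|v_i|^2+\frac12\sum_{i<j}m_im_ju_{ij}^2r_{ij}^2=\frac12\sum_{k}\big(|y_k|^2+\omega_k^2|x_k|^2\big).\tag{2}$$
For $u\in(0,\infty)^3$, let $z_u$ be the standard state in the adapted frame with $s_k^2=\omega_k/\mu_k$.

**Lemma 1.** *Let $u\in(0,\infty)^3$. Then $H_u\ge\mu_1\omega_1+\mu_2\omega_2$ on $P_L$, with equality at $z_u$. Wherever equality holds, $y_k=\omega_kJx_k$ for $k=1,2$.*

*Proof.* On $P_L$ we have
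$$\mu_1+\mu_2=\sum_k\langle Jx_k,y_k\rangle\le\sum_k|x_k||y_k|,\qquad \mu_2\le|x_2||y_2| .\tag{3}$$
The first relation follows from $\frac12\operatorname{tr}(J(x\wedge y))=\langle Jx,y\rangle$, applied to both expressions for $L$. For the second, take a unit vector $w$ orthogonal to $x_1$ and $y_1$. Then $\mu_2\le|Lw|=|(x_2\wedge y_2)w|\le|x_2||y_2|$.

By (2) and (3),
$$H_u\ge\sum_k\omega_k|x_k||y_k|=\omega_1\sum_k|x_k||y_k|+(\omega_2-\omega_1)|x_2||y_2|\ge\mu_1\omega_1+\mu_2\omega_2 .$$
Equality forces $|y_k|=\omega_k|x_k|$ and $\langle Jx_k,y_k\rangle=|x_k||y_k|$, hence $y_k=\omega_kJx_k$. Substituting (1) in (2) gives equality at $z_u$. ∎

## 3. From springs to gravity

The arithmetic–geometric mean inequality for the three numbers $t^2r^2,\ 1/r,\ 1/r$ gives
$$-\frac1r\le\frac12t^2r^2-\frac32t^{2/3}\qquad(r>0,\ t\ge0),$$
with equality exactly when $t=r^{-3/2}$. Define
$$u(z)=\big(r_{ij}^{-3/2}\big)_{i<j},\qquad \Phi(u)=\frac32\sum_{i<j}m_im_ju_{ij}^{2/3},\qquad F=\mu_1\omega_1+\mu_2\omega_2-\Phi .$$
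Then
$$H(z)\le H_u(z)-\Phi(u),\quad\text{with equality exactly when }u=u(z).\tag{4}$$
Together with Lemma 1, this gives
$$F(u(z))\le H(z)\quad\text{for }z\in P_L,\qquad H(z_u)\le F(u)\quad\text{for }u\in(0,\infty)^3.\tag{5}$$

**Lemma 2.** *$F$ attains its minimum $h$ on $[0,\infty)^3$, and the set $K$ of its minimum points lies in $(0,\infty)^3$. The minimum of $F$ on the union of the coordinate axes is $h_\infty$. In particular, $h<h_\infty$.*

*Proof.* $F$ is continuous. By homogeneity there are $c,C>0$, depending only on the masses, such that
$$F(u)\ge c\mu_2|u|-C|u|^{2/3}.\tag{6}$$
So the minimum is attained.

Suppose $u_{ij}=0$. Raising this coordinate to $t$ changes $F$ by $O(t)-\frac32m_im_jt^{2/3}$, because the $\omega_k$ are Lipschitz. This is negative for small $t>0$, so $u\notin K$.

On the $u_{ij}$-axis there is a single spring, so $\omega_1=0$ and $\omega_2=\sqrt{m_i+m_j}\,u_{ij}$. With $u_{ij}=t^3$,
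$$F=\mu_2\sqrt{m_i+m_j}\;t^3-\tfrac32m_im_jt^2 .$$
The minimum over $t\ge0$ is $-(m_im_j)^3/\big(2(m_i+m_j)\mu_2^2\big)$. ∎

**Lemma 3.** *The minimum of $H$ on $P_L$ exists and equals $h$. For $u\in K$, the state $z_u$ is a relative equilibrium and $u(z_u)=u$. The minimizers are exactly the states $Rz_u$ with $u\in K$ and $R\in\Gamma$.*

*Proof.* By (5), $H\ge h$ on $P_L$, and $H(z_u)=h=F(u)$ for $u\in K$. So equality holds in (4) at $z_u$, which means $u(z_u)=u$.

The spring motion starting at $z_u$ is the uniform rotation
$$x_k(t)=(e_k\cos\omega_kt+f_k\sin\omega_kt)/s_k .$$
Along it the distances are constant and $u_{ij}^2=r_{ij}^{-3}$. So the spring forces $m_im_ju_{ij}^2(q_j-q_i)$ equal the Newtonian forces, and $z_u$ is a relative equilibrium.

Now let $z$ be any minimizer and put $u=u(z)$. By (4) and (5), $u\in K$ and $z$ gives equality in Lemma 1. Thus $y_k=\omega_kJx_k$ in the adapted frame. The triangles of $z$ and $z_u$ have the same sides and the same centre of mass, so they differ by an orthogonal map. Hence $|x_k|^2=\mu_k/\omega_k$. With $e_k'=x_k/|x_k|$ we obtain $L=\sum_k\mu_k\,e_k'\wedge Je_k'$, and therefore
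$$\mu_1^2+\mu_2^2=\tfrac12\operatorname{tr}LL^T=\mu_1^2+\mu_2^2+2\mu_1\mu_2\big(\langle e_1',e_2'\rangle^2+\langle Je_1',e_2'\rangle^2\big).$$
So $e_1',Je_1',e_2',Je_2'$ is an orthonormal basis. The map $R$ with $Re_k=e_k'$ and $Rf_k=Je_k'$ lies in $\Gamma$, and $z=Rz_u$. ∎

**Lemma 4.** *If $z_n\in P$, $\mathcal L(z_n)\to L$ and $H(z_n)\le E<h_\infty$, then $(z_n)$ has a subsequence converging in $P$.*

*Proof.* Let $F_n$ be the function $F$ for the angular momentum $\mathcal L(z_n)$, which has rank 4 for large $n$. Its coefficients tend to $\mu_1,\mu_2$, and $F_n(u(z_n))\le E$ by (5). By (6), $u(z_n)$ is bounded. So the distances are bounded away from zero, and the velocities are bounded because $H\le E$.

Pass to a subsequence with $u(z_n)\to u$. Then $F(u)\le E<h_\infty$, so $u$ has at least two nonzero coordinates by Lemma 2. Thus two sides of the triangle stay bounded, and hence so does the third. ∎

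## 4. The minima are isolated

**Lemma 5.** *$K$ is finite.*

*Proof.* The energy of the standard state $z(\theta,s)$ is the analytic function
$$G(\theta,s)=\frac12\big(\mu_1^2s_1^2+\mu_2^2s_2^2\big)-\sum_{i<j}\frac{m_im_j}{r_{ij}},\qquad r_{ij}^2=\frac{a_{ij}^2}{s_1^2}+\frac{b_{ij}^2}{s_2^2}.$$
Let $Z=\{G=h\}\subset S^1\times(0,\infty)^2$. By Lemma 4, $|x_k|=1/s_k$ and $|y_k|=\mu_ks_k$ are bounded on $Z$. So $Z$ is compact, as is its projection $\Theta\subset S^1$. By Lemma 3, each point of $K$ equals $u(z(\theta,s))$ for some $(\theta,s)\in Z$.

*Step 1: the angle determines the point of $Z$.* As a function of $s$, $g=1/r_{ij}$ is positive and homogeneous of degree 1, and the set $\{g\ge1\}=\{r_{ij}^2\le1\}$ is convex. This set contains $s/g(s)$ and $s'/g(s')$, hence also $(s+s')/(g(s)+g(s'))$. So $g(s+s')\ge g(s)+g(s')$, and $g$ is concave.

It follows that the Hessian of $G$ in $s$ is positive definite. So $G(\theta,\cdot)$ has at most one critical point, which is then its minimum. In particular, $Z\to\Theta$ is a bijection.

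*Step 2: $\Theta$ is finite or the whole circle.* Near a point of $\Theta$, the implicit function theorem gives an analytic solution $s(\theta)$ of $\partial_sG=0$. There $\Theta$ is the zero set of the analytic function $G(\theta,s(\theta))-h$. So the set of accumulation points of $\Theta$ is open as well as closed. It is therefore empty or all of $S^1$.

*Step 3: excluding one angle.* We have
$$\partial_\theta(r_{ij}^2)=2a_{ij}b_{ij}\,(s_1^{-2}-s_2^{-2}).$$
Suppose some point of $Z$ has $s_1=s_2$. For this $s$, the distances and $G$ do not depend on $\theta$. By Step 1, $Z=S^1\times\{s\}$, so $K$ is a single point and we are done.

Otherwise $s_1\ne s_2$ throughout $Z$, and $\partial_\theta G=0$ gives
$$\sum_{i<j}m_im_j\,a_{ij}b_{ij}\,r_{ij}^{-3}=0\quad\text{on }Z.\tag{7}$$
By Steps 1 and 2, it suffices to find one frame in which (7) has no solution with $s_1\ne s_2$.

*If two masses differ*, say $m_1\ne m_2$, take a frame with $a_1=a_2$, so that $b$ is proportional to $(m_2,-m_1,0)$. Then $a_{12}=0$, $a_{13}=a_{23}\ne0$ and $m_1b_{13}=-m_2b_{23}\ne0$. So (7) says $r_{13}=r_{23}$. This is false, because $a_{13}=a_{23}$ while $|b_{13}|\ne|b_{23}|$.

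*If all masses equal $m$*, take $a=\sqrt3\lambda(1,2,-3)$ and $b=\pm\lambda(5,-4,-1)$, where $\lambda=(42m)^{-1/2}$. Then (7) says
$$r_{13}^{-3}=\tfrac38r_{12}^{-3}+\tfrac58r_{23}^{-3}.$$
With $\alpha=3\lambda^2/s_1^2$ and $\beta=3\lambda^2/s_2^2$, we have
$$r_{12}^2=\alpha+27\beta,\qquad r_{23}^2=25\alpha+3\beta,\qquad r_{13}^2=16\alpha+12\beta=\tfrac38r_{12}^2+\tfrac58r_{23}^2 .$$
Strict convexity of $t\mapsto t^{-3/2}$ forces $r_{12}=r_{23}$. This gives $\alpha=\beta$, that is, $s_1=s_2$. ∎

## 5. Proof of Theorem A

Part 1 follows from Lemmas 2 and 3, and part 3 from Lemmas 3 and 5.

In part 2, compactness follows from Lemma 4. The levels are nonempty because $G$ is continuous, has minimum $h$, and satisfies $G(\theta,ts)\to\infty$ as $t\to\infty$.

Now consider the condition $\mu_2^2H<-\kappa$, where $\mu_2$ is the least singular value of $\mathcal L(z)$. It defines an open subset of $P$ containing the minimizers. Each state in it has angular momentum of rank 4, and by Lemma 4 its motion stays in a compact subset of $P$. So that motion exists for all time, is bounded, and stays away from collisions.

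For part 4, we may take $\varepsilon$ smaller than the distance from $O$ to each of the finitely many other minimizing orbits. Suppose stability fails. Then there are motions $z_n(t)$ and times $t_n$ with
$$\operatorname{dist}(z_n(0),O)\to0,\qquad \operatorname{dist}(z_n(t_n),O)=\varepsilon .$$
By conservation, $\mathcal L(z_n(t_n))\to L$ and $H(z_n(t_n))\to h$. By Lemma 4, a subsequence of $z_n(t_n)$ converges to a minimizer at distance $\varepsilon$ from $O$. There is no such minimizer. ∎

## 6. Two further consequences

Define $P$, $P_L$ and $\Gamma$ in the same way for $n\ge3$ bodies in $\mathbb R^{2n-2}$. It is remarked in [AD20] that the energy is also bounded below for four bodies in $\mathbb R^6$ and five bodies in $\mathbb R^8$.

**Theorem B.** *Take any $n$ positive masses, and let $L$ have eigenvalues $\pm i\mu_k$ with $\mu_1\ge\dots\ge\mu_{n-1}>0$.*

1. *$H$ attains its minimum on $P_L$. The minimizers are relative equilibria, and they form a compact, Lyapunov stable set.*
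2. *If all $\mu_k$ are equal, then $P_L$ contains exactly one relative equilibrium up to $\Gamma$. It minimizes $H$ and is Lyapunov stable in the reduced system.*

For $n=3$, part 2 proves Conjecture 1 of [AD20]. For $n\ge4$ and unequal $\mu_k$, we do not claim that the minimizing orbits are isolated.

We use two standard facts about singular values $\sigma_1\ge\sigma_2\ge\cdots$ [HJ91, Chapter 3]. Their sum $\|\cdot\|_*$ is a norm. And if $B-L$ has rank at most $\rho$, then $\sigma_i(B)\ge\sigma_{i+\rho}(L)$ (Weyl's inequality).

*Proof of part 1.* Now $D$ has dimension $n-1$. Let $A_u$ be the symmetric operator on $D$ with quadratic form $N_u^2$. Write $\omega_1^2\le\dots\le\omega_{n-1}^2$ for its eigenvalues, and take an orthonormal eigenbasis $a^1,\dots,a^{n-1}$ as the adapted frame. The $\omega_k$ are Lipschitz in $u$ by the min–max principle.

On $P_L$, the matrix $B_j=\sum_{k\ge j}x_k\wedge y_k$ differs from $L$ by a matrix of rank at most $2j-2$. Hence
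$$\sum_{k\ge j}\mu_k\le\tfrac12\|B_j\|_*\le\sum_{k\ge j}|x_k||y_k| .$$
Multiply by $\omega_j-\omega_{j-1}$, where $\omega_0=0$, and sum over $j$. This gives $H_u\ge\sum\mu_k\omega_k$. The equality case of Lemma 1 follows as before from the case $j=1$ and the identity $\sum\mu_k=\sum\langle Jx_k,y_k\rangle$.

Put $F=\sum\mu_k\omega_k-\Phi$. The proofs of (5), of the first sentence of Lemma 2, and of Lemma 3 carry over, with the cross term in $\operatorname{tr}LL^T$ summed over all pairs of indices.

Let $h'>h$ be the minimum of $F$ on the boundary of the orthant. Lemma 4 holds with $h'$ in place of $h_\infty$, since the limit $u$ then has no zero coordinate. The argument of Section 5, with $O$ the whole set of minimizers, gives stability.

*Proof of part 2.* Let all $\mu_k$ equal $\mu$. The sum $\sum\omega_k=\operatorname{tr}A_u^{1/2}$ is the norm $\|\cdot\|_*$ of the map $\xi\mapsto(\sqrt{m_im_j}\,u_{ij}\xi_{ij})_{i<j}$, which depends linearly on $u$. So this sum is convex in $u$. Since $\Phi$ is strictly concave, $F$ is strictly convex. It is smooth on the open orthant, and its only critical point there is its unique minimum point. By Lemma 3 the minimizers of $H$ form one $\Gamma$-orbit, which is stable by part 1.

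It remains to show that every relative equilibrium $z\in P_L$ is a minimizer. Let $e^{t\Omega}z$ be its motion and put $u=u(z)$. This motion also solves the spring equations, so in the adapted frame
$$y_k=\Omega x_k,\qquad \Omega^2x_k=-\omega_k^2x_k .$$
Let $W$ be the square matrix with columns $\hat x_k=\omega_k^{1/2}x_k$ and $\hat y_k=\omega_k^{-1/2}y_k$. These columns span $\mathbb R^{2n-2}$, because $L=\sum\hat x_k\wedge\hat y_k$ is invertible. So $\Omega$ is invertible, and $J'=\Omega(-\Omega^2)^{-1/2}$ is an orthogonal matrix with $J'\hat x_k=\hat y_k$ and $J'\hat y_k=-\hat x_k$.

It follows that $J'L=WW^T$. This matrix is symmetric and positive definite, and it is $\mu$ times an orthogonal matrix. So it equals $\mu I$, and hence $W^TW=\mu I$. Thus the $x_k$ are orthogonal, $|x_k|^2=\mu/\omega_k$ and $|y_k|^2=\mu\omega_k$. Consequently
$$H(z)=H_u(z)-\Phi(u)=F(u),\qquad r_{ij}^2=\mu\sum_k\frac{(a^k_{ij})^2}{\omega_k}.$$
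Using $d\operatorname{tr}A^{1/2}=\frac12\operatorname{tr}(A^{-1/2}dA)$ and $u_{ij}=r_{ij}^{-3/2}$, we get
$$\frac{\partial F}{\partial u_{ij}}=m_im_j\Big(u_{ij}\,\mu\sum_k\frac{(a^k_{ij})^2}{\omega_k}-u_{ij}^{-1/3}\Big)=m_im_j\big(u_{ij}r_{ij}^2-u_{ij}^{-1/3}\big)=0 .$$
So $u$ is the minimum point of $F$, and $H(z)=h$. ∎
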